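\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newenvironment{Proof}{\noindent\textbf{Proof: }}{\hfill$\square$\medskip}
\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}\def\cS{\mathcal{S}}\def\cV{\mathcal{V}}
\def\m{\mathfrak{m}}\def\D{\Delta}\def\La{\Lambda}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{The realization problem for the 2-loop polynomial of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the linear relations satisfied by the 2-loop polynomials $\Theta(t_1,t_2,t_3)$ of the knots with a given Alexander polynomial $\D$. Besides the usual symmetries and $\Theta(1,1,1)=0$, there is exactly one further condition: $\D(t)$ divides $2\,\Theta(t,t,t^{-2})+\D(t^2)\,\Theta(t,t^{-1},1)$. If no three roots of $\D$ have product $1$, we prove that a translate of a fixed multiple of the whole lattice of integral solutions is realized by knots in $S^3$. Finally, we show that triples of roots with product $1$ can impose non-linear constraints. As a corollary, the reduced 2-loop polynomial $\Theta(t,t^{-1},1)$ satisfies no linear relation depending on $\D$.
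\end{abstract}
\maketitle

\section*{Introduction}
\noindent An Alexander polynomial is a Laurent polynomial $\D\in\Z[t^{\pm1}]$ such that $\D(t^{-1})=\D(t)$ and $\D(1)=1$. By a theorem of Seifert \cite{Se}, each of these is the Alexander polynomial $\D_K$ of some knot $K\subset S^3$.

The corresponding question for the Kontsevich integral $Z(K)$, namely which series of Jacobi diagrams come from knots, appears in Ohtsuki's problem list \cite[\S3]{O1}. The logarithm of $Z(K)$ is a sum of connected uni-trivalent diagrams, which can be sorted by their number of loops. The one-loop part is equivalent to $\D_K$, so Seifert's theorem answers the question at one loop. This paper deals with two loops.

Let $G=S_3\times\{\pm1\}$ act on the ring
$$\cO=\Q[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}]/(t_1t_2t_3-1)$$
by permuting the variables and by inverting them simultaneously. Let $\cS$ be the ring of invariants, and put $\D_i=\D(t_i)$. It was conjectured by Rozansky \cite{Roz}, and proved by Kricker and Garoufalidis--Kricker \cite{Kr,GK}, that the two-loop part of $\log Z(K)$ is described by a rational function:
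$$F_K=\frac{\Theta_K}{\D_1\D_2\D_3}\,,\qquad\textrm{where }\D=\D_K\textrm{ and }\Theta_K\in\cS .$$
The numerator $\Theta_K$ is the 2-loop polynomial of $K$. Since $Z(K)$ contains no diagrams without legs, $\Theta_K(1,1,1)=0$. The realization problem asks which pairs $(\D,\Theta)$ occur.

One might expect the two entries to be independent. They are not. We prove in Theorem \ref{cong} that, for every knot:
\begin{equation}\label{main}
2\,\Theta(t,t,t^{-2})+\D(t^2)\,\Theta(t,t^{-1},1)\equiv0\pmod{\D(t)} .
\end{equation}
Let $\cV_\D\subset\cS$ be the space of solutions of \eqref{main} which vanish at $(1,1,1)$. For every $\D$, the affine span of the 2-loop polynomials of the knots with Alexander polynomial $\D$ is exactly $\cV_\D$ (Theorem \ref{span}). This solves the linear form of the problem completely.

We also realize individual polynomials. Call a triple $(\tau_1,\tau_2,\tau_3)$ of complex roots of $\D$, not necessarily distinct, \emph{resonant} if $\tau_1\tau_2\tau_3=1$. If there are no resonant triples, there exist a knot $K$ and an integer $N>0$ such that $(\D,\Theta_K+NP)$ is realized for every $P\in\cV_\D$ with integer coefficients. If $\D$ has only simple roots, the same holds for every such $P$ which vanishes at the resonant triples (Theorem \ref{real}). This last restriction cannot be dropped (Theorem \ref{sign} and Example \ref{21}).

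\subsection*{Relation with earlier work}
Garoufalidis and Rozansky \cite{GR} identified the loop expansion with the theory of finite type invariants for surgery on null claspers, and Garoufalidis and Kricker \cite{GK} computed the leading effect of these surgeries; see also \cite{Mo}. When $\D=1$, and knots in homology spheres are allowed, it follows from their work that the 2-loop polynomials span $\cS$. Realizing diagrams by claspers is their method, and we use it in Section \ref{realization}. What has to be understood for $\D\ne1$ is which poles can be prescribed, since the linking numbers of the leaves of a clasper are tied together by the Blanchfield form.

Formulas for $\Theta_K$ are known for torus knots and cables \cite{O2}, for surgery on a single clasper \cite{Ma}, and in terms of a Seifert surface \cite{O3}. Bar-Natan and van der Veen \cite{BV} introduced a rapidly computable polynomial, which they conjecture to be equivalent to $\Theta_K$. To our knowledge, neither \eqref{main} nor a description of the span for general $\D$ has appeared before.

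\subsection*{An exact integral answer?}
We do not determine the exact set of realized pairs. Theorem \ref{real} leaves open the congruences modulo integers that $\Theta_K$ may satisfy, and we do not classify the values at resonant triples. We make no claim about three or more loops.

\subsection*{Plan of the paper}
In Section \ref{prelim} we fix conventions and state the two known surgery formulas that we use. In Section \ref{congruence} we prove \eqref{main}. It comes from the fact that the $2\times2$ minors of an equivariant linking matrix have denominator $\D$, rather than $\D^2$. In Section \ref{resonant} the same fact gives the constraint at resonant triples. In Section \ref{realization} we construct knots with prescribed 2-loop polynomials.

\section{Preliminaries on two-loop diagrams}\label{prelim}

\subsection{Beaded theta graphs and dumbbells}
Put $\La=\Q[t^{\pm1}]$ and $\bar f(t)=f(t^{-1})$. Divisibility is understood in $\La$. We say that $f$ is symmetric if $\bar f=f$. For a rational function $P$ on the torus $t_1t_2t_3=1$ we write:
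$$\Sym P=\sum_{\gamma\in G}\gamma P\,,\qquad \rho(P)=P(t,t^{-1},1)\,,\qquad \delta(P)=P(t,t,t^{-2})\,.$$
An Alexander polynomial does not vanish at $\pm1$, nor at a cube root of unity. Indeed, a factor $t+1$ or $t^2+t+1$ would make $\D(1)$ divisible by $2$ or by $3$.

Let $f\in\Q(t)$ be regular at $1$. A bead $f$ on an oriented edge of a Jacobi diagram stands for the series $f(e^x)$, where $x^n$ means $n$ legs attached to that edge. Reversing the edge replaces $f$ by $\bar f$. Let $\theta(f,g,h)$ be the theta graph whose three edges go from the first vertex to the second, carry the beads $f,g,h$, and have this cyclic order at both vertices. The standard identification of two-loop diagrams with $G$-invariant series \cite{Roz,O3} is:
$$\theta(f,g,h)=\Sym\big(f(t_1)g(t_2)h(t_3)\big).$$
This fixes our normalization of $F_K$. Other conventions multiply it by a non-zero constant.

Consider the dumbbell with beads $f,g$ on its loops and $h$ on its bridge. At each vertex we take the cyclic order (start of the loop, end of the loop, bridge). A leg on a bridge gives zero, so $h$ may be replaced by $h(1)$. The IHX relation at the bridge then turns the dumbbell into:
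\begin{equation}\label{dumb}
h(1)\big(\theta(f,g,1)-\theta(f,\bar g,1)\big)=h(1)\sum_{k\ne l}(f-\bar f)(t_k)\,(g-\bar g)(t_l)\,.
\end{equation}

\subsection{The contraction of two tripods}
Consider two tripods, with cyclically ordered legs $a=(a_1,a_2,a_3)$ and $b=(b_1,b_2,b_3)$. Suppose that each pair of distinct legs $x,y$ is given a rational function $L(x,y)=\overline{L(y,x)}$, regular at $1$. The contraction $\langle a,b\rangle$ is the sum of the fifteen diagrams obtained by joining the six legs in pairs, with the bead $L(x,y)$ on the edge from $x$ to $y$. Six of these are theta graphs and nine are dumbbells. Taking indices modulo $3$, put:
$$\lambda_{ij}=L(a_i,b_j)(1),\qquad u_i=L(a_{i+1},a_{i+2})-L(a_{i+2},a_{i+1}),\qquad v_j=L(b_{j+1},b_{j+2})-L(b_{j+2},b_{j+1}).$$
By antisymmetry and \eqref{dumb}:
\begin{equation}\label{contr}
\langle a,b\rangle=\Sym\det\big[L(a_i,b_j)(t_i)\big]_{i,j}\;+\;\sum_{i,j}\lambda_{ij}\sum_{k\ne l}u_i(t_k)\,v_j(t_l)\,.
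\end{equation}

\subsection{Two surgery formulas}
The following statements are all that we need about the Kontsevich integral. The first is the two-loop part of the formal Gaussian integral which defines its rational form.

\begin{Theorem}[Kricker \cite{Kr}, Garoufalidis--Kricker \cite{GK}]\label{gauss}
Present $K$ by surgery on an $n$-component framed link in the complement of an unknot, each component having linking number zero with the unknot. Let $W$ be the equivariant linking matrix of this link. It is hermitian, it has determinant $\pm\D_K$, and $-W^{-1}$ represents the Blanchfield form of $K$.

There are finite rational combinations $\mu_1$ and $\mu_2$ of connected diagrams, with one and two trivalent vertices respectively, with beads in $\La$ and legs labelled by $1,\dots,n$, having the following property. The function $F_K$ is obtained from $\mu_2+\frac12\,\mu_1\sqcup\mu_1$ by summing over all ways of joining the legs in pairs, inserting the bead $-(W^{-1})_{ij}$ between legs labelled $i$ and $j$.
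\end{Theorem}

For claspers we refer to \cite{GGP,H}. A $Y$-clasper in the complement of a knot is called null if its three leaves have linking number zero with the knot. Such a clasper lifts to the infinite cyclic cover. Two disjoint lifted leaves have an equivariant linking number $L(x,y)\in\Q(t)$. Modulo $\Z[t^{\pm1}]$ this is the Blanchfield pairing of their homology classes, and $L(x,y)(1)$ is the ordinary linking number of the leaves.

\begin{Theorem}[Garoufalidis--Rozansky \cite{GR}, Garoufalidis--Kricker \cite{GK}; see also \cite{Mo}]\label{split}
Surgery on a null $Y$-clasper preserves the Alexander module and the Blanchfield form of a knot in a homology sphere. If $Y$ and $Y'$ are disjoint null $Y$-claspers, with lifted leaves $a$ and $b$, then:
$$F_K-F_{K_Y}-F_{K_{Y'}}+F_{K_{Y\cup Y'}}=\pm\langle a,b\rangle\,.$$
The contraction is taken with the equivariant linking numbers, and the sign depends only on conventions.
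\end{Theorem}

\section{A congruence between the one-loop and two-loop polynomials}\label{congruence}

\subsection{Forms with small minors}
\begin{Definition}[$\D$-form]
A $\D$-form on a $\La$-module $V$ is a map $L\colon V\times V\to\D^{-1}\La$, linear in the first variable, such that $L(y,x)=\overline{L(x,y)}$ and, for all $x,y,z,w\in V$:
\begin{equation}\label{minor}
L(x,y)\,L(z,w)\equiv L(x,w)\,L(z,y)\pmod{\D^{-1}\La}.
\end{equation}
\end{Definition}

\begin{Lemma}\label{jacobi}
If $W$ is a hermitian matrix over $\La$ with determinant $\pm\D$, then $L(x,y)=\sum x_i\,(W^{-1})_{ij}\,\bar y_j$ is a $\D$-form on $\La^n$.
\end{Lemma}
\begin{Proof}
By Jacobi's identity, each minor of $W^{-1}$ is, up to sign, a complementary minor of $W$ divided by $\det W$. It therefore lies in $\D^{-1}\La$. The difference between the two sides of \eqref{minor} is a $\La$-linear combination of $2\times2$ minors of $W^{-1}$.
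\end{Proof}

A hyperbolic plane has a basis $e,f$ with $L(e,f)=1$ and $L(e,e)=L(f,f)=0$. Taking an orthogonal sum with it changes the determinant only by a sign, so Lemma \ref{jacobi} still applies.

\begin{Lemma}\label{reduce}
For each knot $K$, the function $F_K$ is a rational combination of contractions $\langle a,b\rangle$ whose legs are vectors in a module with a $\D_K$-form.
\end{Lemma}
\begin{Proof}
Use Theorem \ref{gauss} and the form defined by $-W^{-1}$. A leg labelled $i$ and carrying a bead $p$ is regarded as $p$ times the $i$-th basis vector. If a diagram has an internal edge with bead $p\in\La$, add a new hyperbolic plane, cut the edge, and label the two new legs by $pe$ and $f$. Any non-zero pairing must join these two legs again. After this is done for all internal edges, each diagram is a pair of tripods.
\end{Proof}

\subsection{Restriction to the two mirror lines}
Let $L$ be a $\D$-form, and put $E=\sum_{i,j}\lambda_{ij}u_iv_j\in\D^{-2}\La$. We compute the two restrictions of \eqref{contr}.

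We begin with $\delta$. Each of the twelve determinants has two rows evaluated at the same $s\in\{t,t^{-1}\}$, and the remaining row evaluated at $s^{-2}$. Expanding along that row and using \eqref{minor}, we see that it lies in $(\D(t)\D(t^2))^{-1}\La$. So do the dumbbell terms which involve $t_3$. The dumbbell terms with $\{k,l\}=\{1,2\}$ give $2E$. Therefore:
\begin{equation}\label{diag}
\delta\langle a,b\rangle\equiv2E\pmod{(\D(t)\D(t^2))^{-1}\La}.
\end{equation}

Now consider $\rho$. Since $\bar u_i=-u_i$ and $\bar v_j=-v_j$, these functions vanish at $1$, and the dumbbells give $-2E$. The twelve elements of $G$ send $(t,t^{-1},1)$ to its six permutations, each twice. Expand each determinant along the row evaluated at $1$. Fix $i,j$, write $(x,x')=(a_{i+1},a_{i+2})$ and $(y,y')=(b_{j+1},b_{j+2})$, and abbreviate $L(x,y)$ to $[xy]$. Recall that $[xy](t^{-1})=[yx](t)$. The coefficient of $\lambda_{ij}$ is then twice:
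$$[xy][y'x']-[xy'][yx']+[yx][x'y']-[y'x][x'y]\,.$$
Applying \eqref{minor} to each term, this is congruent modulo $\D^{-1}\La$ to:
$$[xx'][y'y]-[xx'][yy']+[yy'][x'x]-[y'y][x'x]=-u_iv_j\,.$$
Hence the determinants also give $-2E$, and:
\begin{equation}\label{red}
\rho\langle a,b\rangle\equiv-4E\pmod{\D^{-1}\La}.
\end{equation}

By \eqref{diag}, \eqref{red} and Lemma \ref{reduce}, the function $2\delta(F_K)+\rho(F_K)$ lies in $(\D(t)\D(t^2))^{-1}\La$. Multiplying it by $\D(t)^2\D(t^2)$, we obtain our first main result.

\begin{Theorem}\label{cong}
For every knot $K\subset S^3$, with Alexander polynomial $\D$, the polynomial $2\,\delta(\Theta_K)+\D(t^2)\,\rho(\Theta_K)$ is divisible by $\D(t)$. Thus $\Theta_K\in\cV_\D$.
\end{Theorem}

\begin{Example}[The trefoil]
Put $c_n=t^n+t^{-n}$. For the trefoil $\D=c_1-1$ and, up to a constant factor \cite{Roz,O2}:
$$\Theta=\sum_{i\ne j}t_it_j^{-1}-\sum_i(t_i^2+t_i^{-2})\,.$$
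Thus $\delta(\Theta)=2-2c_2+2c_3-c_4$ and $\rho(\Theta)=-2+2c_1-c_2$. Both take the value $1$ at the roots of $\D$, so neither is divisible by $\D$. However:
$$2\,\delta(\Theta)+(c_2-1)\,\rho(\Theta)=4-5c_2+6c_3-3c_4=(c_1-1)(-2+c_1+3c_2-3c_3)\,.$$
\end{Example}

\begin{Remark}
If the highest power in $\D$ is $t^d$, then \eqref{main} consists of exactly $d$ independent conditions. Indeed, the equation $\D(t)=0$ cuts out a finite subscheme on each of the six curves obtained by permuting $(t,t^{-1},1)$ and $(t,t,t^{-2})$. These subschemes are pairwise disjoint and miss $(1,1,1)$, because the curves only meet where $t^2=1$ or $t^3=1$. By the Chinese remainder theorem and averaging over $G$, the classes of $\rho(P)$ and $\delta(P)$ modulo $\D$ can be prescribed independently, among symmetric classes, with $P\in\cS$ and $P(1,1,1)=0$.
\end{Remark}

\section{A related constraint: the values at resonant triples}\label{resonant}

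Let $\tau=(\tau_1,\tau_2,\tau_3)$ be a resonant triple for $\D=\D_K$, with $|\tau_k|=1$ for each $k$. Let $L$ be the form defined by $-W^{-1}$ in Theorem \ref{gauss}, and put $A=\D L$. By \eqref{minor}, the $2\times2$ minors of $A$ are divisible by $\D$. Thus $A$ evaluates at $\tau_k$ to a complex hermitian form of rank at most one:
$$A(x,y)(\tau_k)=\varepsilon_k\,\phi_k(x)\,\overline{\phi_k(y)}\,,\qquad\varepsilon_k\in\{0,\pm1\},$$
where we take $\varepsilon_k=0$ if the form vanishes. The sign $\varepsilon_k$ depends only on the Blanchfield form, since changing $L$ by Laurent polynomials does not change $A$ at $\tau_k$.

Let us evaluate $\Theta_K=\D_1\D_2\D_3F_K$ at $\tau$. A dumbbell contributes zero by \eqref{dumb}, since each of its terms keeps a factor $\D_k$. The same holds for a theta graph having a bead in $\La$. Hence only the theta graphs obtained from two tripods of $\mu_1$ contribute. For a tripod $a$, put $D(a)=\det[\phi_k(a_i)]_{k,i}$. We have:
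$$\sum_{\pi\in S_3}\det\big[A(a_i,b_j)(\tau_{\pi(i)})\big]_{i,j}=\varepsilon_1\varepsilon_2\varepsilon_3\,D(a)\,\overline{D(b)}\,.$$
The other six elements of $G$ give the complex conjugate. If the tripod part of $\mu_1$ is $\sum_\alpha r_\alpha a^\alpha$, it follows that:
$$\Theta_K(\tau)=\varepsilon_1\varepsilon_2\varepsilon_3\,\Big|\sum_\alpha r_\alpha D(a^\alpha)\Big|^2 .$$
In particular:

\begin{Theorem}\label{sign}
Let $K$ and $K'$ have isometric Blanchfield forms, and let $\tau$ be a resonant triple on the unit circle. Then $\Theta_K(\tau)$ and $\Theta_{K'}(\tau)$ are real, and $\Theta_K(\tau)\,\Theta_{K'}(\tau)\ge0$.
\end{Theorem}

\begin{Example}\label{21}
Let $\D$ be the symmetrized $21$st cyclotomic polynomial, let $\zeta$ be one of its roots, and put $\tau=(\zeta,\zeta^4,\zeta^{16})$. The polynomial
$$P=\prod_{i<j}(t_i-t_j)^2\,\prod_i(t_i+t_i^{-1}-2)$$
lies in $\cV_\D$, since $\rho(P)=\delta(P)=0$. Moreover $P(\tau)\ne0$. So the knots with a fixed Blanchfield form cannot realize all the polynomials $\Theta_K+nNP$, $n\in\Z$, for any $N>0$.
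\end{Example}

\section{Knots with a prescribed 2-loop polynomial}\label{realization}

Fix an Alexander polynomial $\D$. Put $\m=(t-1)\Z[t^{\pm1}]$, and let $\cO_\Z\subset\cO$ be the subring of polynomials with integer coefficients.

\begin{Definition}[Standard knot]
A knot in $S^3$ is called standard if its Alexander module is isomorphic to $\Z[t^{\pm1}]/(\D)$, with Blanchfield form $(x,y)\mapsto x\bar y/\D$.
\end{Definition}

Standard knots exist. Levine's construction \cite{Le}, \cite[7.C]{Rol} realizes $\D$ by surgery on a single curve, so that $W=(\pm\D)$. If necessary, we pass to the mirror image to correct the sign.

\subsection{Claspers with prescribed linking numbers}
Let $K$ be standard. In a ball disjoint from $K$, consider two $Y$-claspers $Y$ and $Y'$, with zero-framed leaves $a_1,a_2,a_3$ and $b_1,b_2,b_3$, in one of the following positions:
\begin{enumerate}
\item[(A)] The six leaves bound disjoint discs, whose interiors miss the claspers. All six are called free leaves.
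\item[(B)] The same holds for the four free leaves $a_1,a_2,b_1,b_2$. The leaves $a_3$ and $b_3$ form a small Hopf link, with linking number $1$.
\end{enumerate}

\begin{Lemma}\label{clasp}
Assign an element $x_i\in\m$ to each free leaf $\ell_i$, and an element $p_{ij}\in\m$ to each pair $i<j$. There is an isotopy of $Y\cup Y'$ in $S^3$, allowed to cross $K$, after which the claspers are null and:
$$L(\ell_i,\ell_j)=x_i\bar x_j/\D+p_{ij}\qquad(i<j).$$
In case \textup{(B)} it can be chosen to avoid a small ball containing $a_3\cup b_3$.
\end{Lemma}
\begin{Proof}
Pushing a finger of a leaf across $K$ multiplies its class in the knot group by a conjugate of a meridian, or of its inverse. Any conjugate can be obtained, and these generate the group. We can therefore make $\ell_i$ represent an element of the commutator subgroup whose class in the Alexander module is $x_i$. Then $L(\ell_i,\ell_j)-x_i\bar x_j/\D$ lies in $\Z[t^{\pm1}]$. It lies in $\m$, because the ordinary linking numbers are still zero.

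It remains to add $\pm t^k(t-1)$ to one entry $L(\ell_i,\ell_j)$, leaving the other pairs unchanged. Take a ball meeting $K\cup Y\cup Y'$ in two parallel arcs, one from $\ell_j$ and one from $K$. In it, let $c$ be a circle forming the Borromean tangle with these arcs. It represents the commutator of their meridians. Hence it is null-homotopic in the complement of $K$, its equivariant linking number with $\ell_j$ is a unit times $t-1$, and it does not link the other leaves. It also bounds a disc disjoint from the claspers.

Take the band sum of $\ell_i$ with $c$, along a band missing the interior of this disc. The isotopy class of $Y\cup Y'$ in $S^3$ is unchanged. By winding the band around $K$, and choosing the orientation of $c$, we obtain any $k$ and either sign. All these moves can be made away from $a_3\cup b_3$ in case (B).
\end{Proof}

Recall that surgery on a $Y$-clasper is trivial if a zero-framed leaf bounds a disc whose interior misses everything else \cite{GGP,H}. After forgetting $K$, this applies to both claspers of Lemma \ref{clasp}. Thus $K_Y$, $K_{Y'}$ and $K_{Y\cup Y'}$ are knots in $S^3$, and they are standard by Theorem \ref{split}.

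In case (B), the leaf $a_3$ bounds a disc whose interior misses $K\cup Y$, and similarly for $b_3$. Hence $K_Y=K_{Y'}=K$, and Theorem \ref{split} gives:
\begin{equation}\label{move}
\Theta_{K_{Y\cup Y'}}-\Theta_K=\pm\,\D_1\D_2\D_3\,\langle a,b\rangle\,.
\end{equation}
Here $L(a_3,b_3)=1$, and these two leaves link no others. So \eqref{contr} becomes:
\begin{equation}\label{H}
\langle a,b\rangle=\Sym\Big(L(a_1,b_1)(t_1)\,L(a_2,b_2)(t_2)-L(a_1,b_2)(t_1)\,L(a_2,b_1)(t_2)\Big)+\sum_{k\ne l}u_3(t_k)\,v_3(t_l)\,.
\end{equation}

Let $\Gamma\subset\cO_\Z$ be the additive group generated by the right hand sides of \eqref{move}. It depends only on $\D$. By Theorem \ref{cong} it is contained in $\cV_\D$. Its elements vanish at the resonant triples, since each term of \eqref{H} has at most two denominators.

Negating all the data attached to $a_1$ negates \eqref{H}. Also, the construction can be repeated on the resulting standard knot. Therefore:

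\begin{Lemma}\label{group}
If $K$ is standard and $P\in\Gamma$, then $\Theta_K+P$ is the 2-loop polynomial of a standard knot.
\end{Lemma}

\subsection{Three families of contractions}
From now on we denote a free leaf and the element of $\m$ assigned to it by the same letter. Put $z=(t-1)(t^{-1}-1)$ and:
\begin{align*}
g_1&=(t_1-1)(t_2-1)\,\D_2\D_3\,,\\
g_2&=(t_1-1)^2(t_2-1)^2(t_3-1)(t_1-t_2)\,\D_3\,,\\
g_3&=\prod_i(t_i-1)^2\prod_{i<j}(t_j-t_i)\,.
\end{align*}

\begin{Lemma}\label{families}
The following hold:
\begin{enumerate}
\item[(i)] $\Gamma$ contains $\Sym(g_1\cO_\Z)$ and $\Sym(g_2\cO_\Z)$.
\item[(ii)] Put $w=4z^2(t-t^{-1})^2$. For each symmetric $q\in\Z[t^{\pm1}]$ there is $h\in\Gamma$ with $\rho(h)\equiv wq\pmod\D$.
\item[(iii)] Each element of $\Sym(g_3\cO)$ is a rational combination of differences of 2-loop polynomials of standard knots.
\end{enumerate}
\end{Lemma}
\begin{Proof}
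Let $m,m'\in\m$. In case (B), take $a_1=m$, $b_1=1-\D$ and $a_2=b_2=0$. Use the correction $m$ for the pair $(a_1,b_1)$, the correction $m'$ for $(a_2,b_2)$, and no others. Then $L(a_1,b_1)=m/\D$ and $L(a_2,b_2)=m'$, while the other linking numbers of free leaves vanish. This gives $\Sym(m(t_1)m'(t_2)\D_2\D_3)\in\Gamma$. Since the monomials $t_1^it_2^j$ span $\cO_\Z$, we get $\Sym(g_1\cO_\Z)\subset\Gamma$.

Next, still in case (B), use no corrections and take:
$$a_1=t^i(t-1),\qquad a_2=t^j(t-1),\qquad\bar b_1=t(t-1),\qquad\bar b_2=t-1 .$$
Then $\D u_3=(t^{i-j}-t^{j-i})z$ and $\D v_3=(t^{-1}-t)z$. The resulting element of $\Gamma$ is:
$$h_{ij}=\Sym\big(t_1^it_2^j(t_1-1)^2(t_2-1)^2(t_1-t_2)\D_3\big)+\D_1\D_2\D_3\sum_{k\ne l}u_3(t_k)\,v_3(t_l)\,.$$
The last term depends only on $i-j$. Hence $h_{i-1,j-1}-h_{ij}=\Sym(t_1^it_2^j\,g_2)$, which completes (i).

These linking numbers come from the $\D$-form which is the sum of $x\bar y/\D$ and a hyperbolic plane. We may therefore apply \eqref{red}, with $E=u_3v_3$, and obtain:
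$$\rho(h_{i0})\equiv-4\D^2u_3v_3=w\,\frac{t^i-t^{-i}}{t-t^{-1}}\pmod\D .$$
For $i\ge1$ the fractions form a $\Z$-basis of the symmetric elements of $\Z[t^{\pm1}]$. This proves (ii).

Finally, in case (A), use no corrections and take $a_k=t^{i_k}(t-1)$ and $\bar b_j=t^{j-1}(t-1)$. All $\lambda_{ij}$ vanish. By the Vandermonde formula, $\D_1\D_2\D_3\langle a,b\rangle=\Sym(t_1^{i_1}t_2^{i_2}t_3^{i_3}g_3)$. So (iii) follows from Theorem \ref{split}.
\end{Proof}

\subsection{A local computation}
Let $I\subset\cO$ be the ideal generated by the $G$-orbits of $g_1$ and $g_2$. Let $I'$ be generated by $I$ and the $G$-orbit of $g_3$.

\begin{Lemma}\label{local}
Let $P\in\cS$ vanish at $(1,1,1)$, and suppose that $\D$ divides both $\rho(P)$ and $\delta(P)$. Then $P\in I'$. If, in addition, each root occurring in a resonant triple is simple, and $P$ vanishes at all resonant triples, then $P\in I$.
\end{Lemma}
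\begin{Proof}
We may extend scalars to $\C$ and check membership in the local ring at each point $\tau$ of the torus. We may also permute the coordinates of $\tau$. The divisibility hypotheses say that:
\begin{equation}\label{hyp}
P\in(t_3-1,\D_1)\qquad\textrm{and}\qquad P\in(t_1-t_2,\D_1)\,.
\end{equation}

\emph{No coordinate is a root of $\D$.} If $\tau\ne(1,1,1)$, two coordinates differ from $1$, so a permutation of $g_1$ is a unit. At $(1,1,1)$, the ideal $I$ contains the three products $(t_i-1)(t_j-1)$ with $i\neq j$. Their leading terms $x_ix_j$, where $x_1+x_2+x_3=0$, span the quadratic forms. By Nakayama's lemma they generate the square of the maximal ideal. This square contains $P$, since $P$ vanishes at the point and its differential vanishes by invariance under inversion.

\emph{Only $\tau_1$ is a root.} Then $\tau_1\ne1$, so we may assume $\tau_2\ne1$. Hence $g_1$ is a unit.

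\emph{Only $\tau_1$ and $\tau_2$ are roots.} Permutations of $g_1$ give $\D_1,\D_2\in I$, and $g_2$ gives $(t_3-1)(t_1-t_2)\in I$. At most one of these two factors vanishes at $\tau$, since otherwise $\tau_1^2=1$. So $I$ contains one of the two ideals in \eqref{hyp}.

\emph{All three coordinates are roots.} None equals $1$. They are not all equal, since no root of $\D$ is a cube root of unity. We may assume that $\tau_3$ differs from $\tau_1$ and $\tau_2$. Permutations of $g_2$ then give $\D_1,\D_2\in I$, and $g_3$ gives $t_1-t_2\in I'$. Hence $P\in I'$ by \eqref{hyp}. Under the additional hypotheses, $(\D_1,\D_2)$ is the maximal ideal and contains $P$, so $P\in I$.
\end{Proof}

\subsection{The realization theorems}
\begin{Theorem}\label{span}
Let $\D$ be any Alexander polynomial. The affine span over $\Q$ of $\{\Theta_K: K\subset S^3,\ \D_K=\D\}$ is $\cV_\D$. The standard knots already have this affine span.
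\end{Theorem}
\begin{Proof}
One inclusion is Theorem \ref{cong}. Let $U$ be the linear span of the differences of 2-loop polynomials of standard knots. It contains $\Gamma$, and it suffices to prove that $\cV_\D\subset U$.

Put $s=t+t^{-1}$. Since $\D(\pm1)\ne0$, the polynomials $w$ and $\D$ are coprime in $\Q[s]$. Choose an integer $N_1>0$ and $\alpha,\beta\in\Z[s]$ with $N_1=\alpha w+\beta\D$.

Let $P\in\cV_\D\cap\cO_\Z$. Apply Lemma \ref{families}(ii) to $q=\alpha\rho(P)$. We get $h\in\Gamma$ such that
\begin{equation}\label{Q}
Q=N_1P-h
\end{equation}
satisfies $\rho(Q)\equiv0\pmod\D$. As $Q\in\cV_\D$, equation \eqref{main} gives $\delta(Q)\equiv0\pmod\D$ as well. By Lemma \ref{local}, $Q\in I'$.

Now $12\,Q=\Sym Q$. Also $\Sym(f\cdot\gamma g_i)=\Sym(\gamma^{-1}f\cdot g_i)$ for $f\in\cO$ and $\gamma\in G$. Hence $Q\in\sum_i\Sym(g_i\cO)$, which lies in $U$ by Lemma \ref{families}. Therefore $P\in U$.
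\end{Proof}

\begin{Theorem}\label{real}
Let $\D$ be an Alexander polynomial such that each root occurring in a resonant triple is simple. There is an integer $N>0$ with the following property. If $K$ is a standard knot, and $P\in\cV_\D\cap\cO_\Z$ vanishes at all resonant triples, then there is a standard knot $K'\subset S^3$ with:
$$\Theta_{K'}=\Theta_K+NP\,.$$
If $\D$ has no resonant triples, this holds for all $P\in\cV_\D\cap\cO_\Z$.
\end{Theorem}
\begin{Proof}
Let $I_\Z\subset\cO_\Z$ be the ideal generated by the $G$-orbits of $g_1$ and $g_2$. The module $(I\cap\cO_\Z)/I_\Z$ is finitely generated over the Noetherian ring $\cO_\Z$, and it is a torsion abelian group. So it is killed by some integer $N_2>0$. Put $N=12N_1N_2$.

Define $Q$ by \eqref{Q}. It has integer coefficients, and it vanishes at the resonant triples because $P$ and $h$ do. By Lemma \ref{local}, $Q\in I$, and hence $N_2Q\in I_\Z$. Lemma \ref{families}(i) gives $12N_2Q=\Sym(N_2Q)\in\Gamma$. Thus $NP=12N_2Q+12N_2h\in\Gamma$, and Lemma \ref{group} applies.
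\end{Proof}

\begin{Example}
If $\D=1$, or if $\D$ has only two roots $\tau^{\pm1}$, there are no resonant triples, since these would force $\tau^3=1$. So the last statement of Theorem \ref{real} applies to the Alexander polynomial of every knot of genus one.
\end{Example}

The restriction $\rho(\Theta_K)$ is the part of $\Theta_K$ seen by the coloured Jones polynomial \cite{Roz,O3}. On its own, it is not constrained by \eqref{main}.

\begin{Corollary}
For every $\D$, the affine span of $\{\rho(\Theta_K):\D_K=\D\}$ consists of all symmetric Laurent polynomials which vanish at $1$.
\end{Corollary}
\begin{Proof}
Each $\rho(\Theta_K)$ is of this kind. Conversely, let $r$ be such a polynomial. By Lemma \ref{families}(ii), after subtracting an element of $\rho(\Q\Gamma)$ we may suppose that $\D$ divides $r$. Then $r=z\D q$, with $q$ symmetric. A direct evaluation gives $\rho\big(\Sym(g_1\,q(t_1))\big)=4z\D q$. So $r\in\rho(\Q\Gamma)$, by Lemma \ref{families}(i), and we conclude by Lemma \ref{group}.
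\end{Proof}

\end{document}
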